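\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{propA}{Proposition A}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Region crossing change: a short proof]{A short proof that region crossing change is an unknotting operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shimizu proved that any single crossing change on a knot diagram can be realized by region crossing changes.
We give a short constructive proof which treats reduced and reducible diagrams alike.
\end{abstract}

\maketitle

\section{Introduction}

A local move on knot diagrams is called an \textit{unknotting operation} if finitely many applications of it suffice to turn any diagram into one representing the trivial knot.
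The basic example is the crossing change.
For a knot diagram $D$ on $S^2$, we write $|D|$ for the underlying four-valent graph, whose faces are the \textit{regions} of $D$.
Each crossing is surrounded by four \textit{corners}, and each corner lies in a region.
A crossing is \textit{reducible} if two of its corners lie in the same region, and $D$ is \textit{reduced} if it has no such crossing.
The \textit{region crossing change} at a region $R$ changes each crossing on $\partial R$ exactly once, even if $R$ has two corners there.
K.~Kishimoto introduced this move and asked whether it is an unknotting operation.
A.~Shimizu settled the question with the following theorem, of which we give a new proof:

\begin{thm}[Shimizu \cite{shimizu}]
For every knot diagram $D$ and every crossing $c$ of $D$, some finite sequence of region crossing changes has the effect of changing $c$ and no other crossing.
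\label{mainthm}
\end{thm}

\noindent Applying the theorem to one crossing after another gives the answer to Kishimoto's question:

\begin{cor}[\cite{shimizu}]
Every knot diagram can be unknotted by region crossing changes.
\end{cor}

\begin{rem}
As noted in \cite{shimizu}, the theorem fails for links: on the standard diagram of the Hopf link, every region changes both crossings.
\end{rem}

In the known proofs of Theorem \ref{mainthm}, reducible crossings need a treatment of their own.
For a reduced diagram, Shimizu splices $D$ at $c$ and takes a checkerboard coloring of one of the two resulting curves.
For the other diagrams she treats one special case separately and then uses induction on the number of reducible crossings, cutting off an innermost reducible part and extending a solution over it by one of four rules.
Z.~Cheng and H.~Gao \cite{cheng-gao} use a similar four-case recoloring for links.
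K.~Ahara and M.~Suzuki \cite{ahara-suzuki} and T.~Kawamura \cite{kawamura} prove an integral version.
They first solve the problem in which a region acts once for each of its corners, and then correct the solution at the reducible crossings by a separate construction.
Modulo two, the corner-counting problem can also be solved with the Alexander polynomial (an observation of A.~Kawauchi, see \cite[Section 4]{kawamura}) or with the Tutte polynomial \cite{dasbach-russell}, but it coincides with the problem of Theorem \ref{mainthm} only for reduced diagrams.
A.~Batal and N.~G\"ug\"umc\"u \cite{batal-gugumcu} found an elementary proof of another kind, valid for more general coefficients.
By Euler's formula and linear algebra, they reduce the theorem to a statement about sets of regions which change no crossing.
They study these sets first on reduced diagrams, pass to a general diagram by splicing all its reducible crossings, and finish with a walk along the knot in which the two kinds of crossings are handled separately.

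Our proof keeps Shimizu's coloring (Lemma \ref{parity} is essentially her argument for reduced diagrams) and, like \cite{ahara-suzuki}, corrects unwanted changes afterwards.
The new point is Lemma \ref{smaller}: the coloring given by a loop of the diagram can go wrong only at a crossing which has a smaller loop.
The same coloring therefore repairs its own errors.
We need no second construction, no decomposition of the diagram, no distinction between reducible and other crossings, and no linear algebra.
The only facts assumed are the Jordan curve theorem and the existence of a checkerboard coloring for a closed plane curve.

Section \ref{lem-s} contains the two lemmas on loops, and Section \ref{proof-s} deduces Theorem \ref{mainthm} from them.
The appendix, which is not needed for the proof, shows that loops also shorten the argument of Batal and G\"ug\"umc\"u.

\section{Properties of loops}
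\label{lem-s}

In this section, we fix a knot diagram $D$ and draw it in the plane by removing a point of one region from $S^2$.
All curves are piecewise smooth.

A \textit{loop at} a crossing $c$ is a closed curve $\ell$ obtained by leaving $c$ in any of the four directions and following the knot until it first returns to $c$.
Since $D$ has only one component, $\ell$ leaves along one strand of $c$ and returns along the other.
The \textit{outside} of $\ell$ is the unbounded component of $\mathbb{R}^2-\ell$, and $\ell$ \textit{encloses} the regions of $D$ which do not lie in its outside.

Give $\mathbb{R}^2-\ell$ the checkerboard coloring in which the outside is unshaded.
Every region of $D$, and hence every corner, inherits a color, and the color changes exactly across the edges belonging to $\ell$.
We call this the \textit{shading by $\ell$}.

\begin{lem}
In the shading by a loop $\ell$ at $c$, the number of shaded corners is odd at $c$ and even at every other crossing.
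\label{parity}
\end{lem}

\begin{proof}
At $c$, the loop separates one corner from the other three, so one or three corners are shaded.
At any other crossing, either $\ell$ is absent and all four corners have the same color, or $\ell$ runs straight through once or twice and exactly two corners are shaded (see Figure \ref{corners}).
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.75]
\begin{scope}
\fill[gray!40] (0,0) rectangle (1,1);
\draw (-1,0)--(1,0) (0,-1)--(0,1);
\draw[line width=2pt] (1,0)--(0,0)--(0,1);
\node at (0,-1.6) {at $c$};
\end{scope}
\begin{scope}[xshift=4.5cm]
\draw (-1,0)--(1,0) (0,-1)--(0,1);
\end{scope}
\begin{scope}[xshift=7.5cm]
\fill[gray!40] (-1,0) rectangle (1,1);
\draw (0,-1)--(0,1);
\draw[line width=2pt] (-1,0)--(1,0);
\node at (0,-1.6) {at the other crossings};
\end{scope}
\begin{scope}[xshift=10.5cm]
\fill[gray!40] (0,0) rectangle (1,1);
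\fill[gray!40] (-1,-1) rectangle (0,0);
\draw[line width=2pt] (-1,0)--(1,0) (0,-1)--(0,1);
\end{scope}
\end{tikzpicture}
\caption{The shading by $\ell$ (thick), up to rotation and exchange of the colors.}
\label{corners}
\end{center}
\end{figure}

\begin{lem}
In the shading by a loop $\ell$, suppose that a shaded region $R$ has two corners at a crossing $d$.
Then some loop at $d$ encloses fewer regions than $\ell$.
\label{smaller}
\end{lem}

\begin{proof}
Join the two corners through $R$ to form a simple closed curve $\gamma\subset R\cup\{d\}$.
Since the corners are distinct, an edge leaves $d$ on each side of $\gamma$.
Let $\ell'$ be a loop at $d$ which starts into the interior of $\gamma$.
It stays there until it returns to $d$, because $\gamma$ meets $|D|$ only at $d$.
Hence the exterior $E$ of $\gamma$ lies in the outside of $\ell'$.

The outside of $\ell$ is unshaded and open, so it misses $\overline{R}\supset\gamma$ and therefore lies in $E$.
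The region $R$ also meets $E$.
Thus the outside of $\ell'$ contains every region outside $\ell$, and in addition the region $R$, which $\ell$ encloses.
\end{proof}

\begin{eg}
Let $|D|$ be a circle with one curl on its inner side.
The outer loop shades three corners at the crossing but only two regions, so the region crossing changes at these regions cancel.
The smaller loop provided by Lemma \ref{smaller} is the curl, and the one region it shades does change the crossing.
\end{eg}

\section{Proof of Theorem \ref{mainthm}}
\label{proof-s}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Which crossings a region crossing change affects depends only on $|D|$, and we keep this graph fixed.
For a crossing $d$, let $m(d)$ be the least number of regions enclosed by a loop at $d$.
By strong induction, we may assume that the theorem holds for all crossings $d$ with $m(d)<m(c)$, if there are any.

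Take the shading by a loop at $c$ which encloses $m(c)$ regions, and apply the region crossing change at every shaded region.
If $m(d)\ge m(c)$, then by Lemma \ref{smaller} the shaded corners at $d$ lie in distinct regions, so $d$ is changed once for each shaded corner.
By Lemma \ref{parity}, such a crossing $d$ ends up changed if and only if $d=c$.
Every other crossing $d$ which has been changed satisfies $m(d)<m(c)$, and we change these back one at a time by the induction hypothesis.
\end{proof}

\section*{Appendix}

This appendix concerns the following refinement of Theorem \ref{mainthm}, which is contained in \cite[Section 3]{batal-gugumcu}.
The counting step, the walk along the knot and the comparison of the two sides of an edge are taken from that paper.
The use of a loop replaces its passage through reduced diagrams.

\begin{propA}
Let $D$ be a knot diagram with $n\ge 1$ crossings, and $e$ an edge of $|D|$.
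For each set $C$ of crossings, there is exactly one set of regions not adjacent to $e$ whose region crossing changes change precisely the crossings in $C$.
\end{propA}

\begin{proof}
By Euler's formula $D$ has $n+2$ regions, and $n$ of them are not adjacent to $e$.
There are thus $2^n$ sets of such regions and $2^n$ sets of crossings.
If two sets of regions have the same effect, then their symmetric difference changes nothing.
Hence it suffices to shade a non-empty set of regions not adjacent to $e$ and to find a crossing which it changes.

Follow the knot from $e$ to the first crossing $p$ with a shaded corner.
The two corners beside the edge of arrival are unshaded.
If only one of the other two is shaded, then $p$ is changed.
If both are shaded, go on through $p$ and trace a loop $\ell$ at $p$.
The two sides of its first edge agree in color, and those of its last edge do not.
Agreement is gained or lost exactly on passing a crossing with an odd number of shaded corners.
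So $\ell$ makes an odd number of passages through such crossings, and it passes one of them, say $q$, exactly once.

The second strand at $q$ belongs to the other loop at $p$.
If a region $R$ had two corners at $q$, then a simple closed curve in $R\cup\{q\}$ through these corners would cross at least one of the two strands.
It would thus cross one of the two loops exactly once, contrary to the Jordan curve theorem.
Hence the shaded corners at $q$ lie in distinct regions, and $q$ is changed.
\end{proof}

\end{document}
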